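\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{xcolor}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue!60!black,citecolor=blue!60!black]{hyperref}

\setlist[enumerate]{label={\normalfont(\roman*)}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\defn}[1]{{\color{green!50!black}\emph{#1}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fz}{\mathfrak{z}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\mc}{mc}

\newtheorem{mainresult}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
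\newenvironment{claimproof}{\begin{proof}\renewcommand{\qedsymbol}{$\lrcorner$}}{\end{proof}}

\begin{document}

\title{Polynomial-size covers without short holes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Chordal, locally chordal, branched cover, acyclic hypergraph, Moore bound, maximal clique}

\begin{abstract}
A graph is \emph{$r$-chordal} if it has no induced cycle of length between $4$ and $r$. Otto proved that every finite hypergraph has a finite $r$-chordal \emph{branched cover}, a graph whose cliques overlap in the same ways as the given hyperedges. His construction gives no elementary bound on the size of the cover, and polynomial bounds were known only for a weaker notion of acyclicity. We prove that, for fixed $r$ and bounded hyperedge size, there is such a cover of polynomial size, and that it can be computed in polynomial time. Our covers are induced subgraphs of commuting graphs of Lie algebras.

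We complement this with a Moore bound: every $r$-chordal graph on $n$ vertices has a vertex whose neighborhood is a union of at most $1+n^{O(1/r)}$ cliques. Consequently, for $r\geq 9$, the degree of our polynomial has to grow at least exponentially with the size of the hyperedges. The same argument bounds the number of maximal cliques by $2n^{1+O(1/r)}$. This proves a conjecture of Abrishami and Knappe on locally chordal graphs, for a much larger class.
\end{abstract}

\maketitle

\section{Introduction}

Consider the four triangles of a hollow tetrahedron. Take a copy of one of them, glue a copy of the neighboring triangle onto each of its edges, do the same at every new edge, and continue forever. The result is an infinite chordal graph which cannot be told apart from the tetrahedron by walking from triangle to triangle. No finite chordal graph has this property, because the walk would get stuck at a simplicial vertex. A suitable triangular grid on the torus does have it, and this grid is at least chordal on every five vertices.

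The example raises a general question. Given any pattern of overlapping sets, how large must a finite graph be whose cliques follow this pattern, if it is to be chordal on every $r$ vertices? For sets of size two, the question asks for covers of large girth, and the answer is classical. Polynomial size is enough, as in the theorem of Erd\H{o}s and Sachs \cite{ES}, and by the Moore bound \cite{AHL} the exponent has to grow with $r$. For larger sets, short cycles must be unfolded in the graph, in all its neighborhoods, and in the common neighborhoods of all its cliques. Unfolding them in one of these places creates new ones in another. We prove that both halves of the classical answer remain true.

Let us fix the terminology. A \defn{hole} is an induced cycle of length at least four, and a graph is \defn{$r$-chordal} if it has no hole of length at most $r$. A \defn{hypergraph} $Z$ consists of a finite vertex set and a set of nonempty subsets, its \defn{hyperedges}, which cover it. Its \defn{width} is the largest size of a hyperedge. A graph $G$, together with a map $\pi\colon V(G)\to V(Z)$, is a \defn{branched cover} of $Z$ if
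\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} $\pi$ maps every clique of $G$ injectively into some hyperedge of $Z$, and
\item\label{C2} for every (possibly empty) clique $K$ of $G$ and every hyperedge $s\supseteq\pi(K)$, there is a clique $K'\supseteq K$ of $G$ with $\pi(K')=s$.
\end{enumerate}
Our main result is the following.

\begin{mainresult}\label{main:cover}
Let $w\geq1$ and $r\geq4$ be integers, and set $c\coloneqq 2^{6w(r+2)^w}$. Every hypergraph of width at most $w$ on $n\geq2$ vertices has an $r$-chordal branched cover with at most $n^{c}$ vertices. For fixed $w$ and $r$, such a cover can be computed in polynomial time.
\end{mainresult}

That a finite cover exists at all is a theorem of Otto, who used it to characterize the guarded fragment of first-order logic over finite structures. He states it for hypergraphs; see Section~\ref{subsec:covers} for the translation.

\begin{theorem}[Otto \cite{Otto}]\label{thm:Otto}
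For every $r$, every hypergraph has a finite cover that is conformal and $r$-chordal.
\end{theorem}

The known proofs \cite{Otto,Otto2} pass through towers of permutation groups and give no elementary bound. B\'ar\'any, Gottlob and Otto \cite{BGO} obtained polynomial size by weakening the conclusion: their covers may have short holes, provided that every small set projects into an acyclic sub-hypergraph of $Z$. Theorem~\ref{main:cover} has both the full conclusion and polynomial size. We know of no earlier polynomial bound for any $w\geq3$ and $r\geq4$. Our proof does not use Theorem~\ref{thm:Otto}.

\subsection{A Moore bound for holes}
Dirac \cite{Dirac} showed that every chordal graph has a vertex whose neighborhood is a clique. The Moore bound says that every graph of large girth has a vertex of small degree. Our second result lies between these two statements. We write $\alpha(G)$ for the independence number of $G$ and $\mc(G)$ for its number of maximal cliques.

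\begin{mainresult}\label{main:moore}
Let $r\geq5$ and $k\coloneqq\lfloor (r-1)/4\rfloor$, and let $G$ be a nonempty $r$-chordal graph. Then there are a vertex $v$ and an integer $d\geq1$ with $(d-1)^k<\alpha(G)$ such that
\begin{enumerate}
\item\label{moore:i} $N[v]$ is a union of $d$ cliques, and
\item\label{moore:ii} $\mc(G)\leq\mc(G-v)+d$.
\end{enumerate}
\end{mainresult}

Applying this to nested neighborhoods bounds the exponent in Theorem~\ref{main:cover} from below. Let $Z(w,m)$ be the hypergraph whose vertices lie in $w$ disjoint classes of size $m$ and whose hyperedges are all sets with exactly one vertex in each class.

\begin{mainresult}\label{main:lower}
Let $w\geq1$, $m\geq2$, $r\geq5$ and $k\coloneqq\lfloor (r-1)/4\rfloor$. Every $r$-chordal branched cover of $Z(w,m)$ has more than $(m-1)^{k^{w-1}}$ vertices.
\end{mainresult}

For $r\geq9$, the best exponent in Theorem~\ref{main:cover} is thus at least exponential and at most doubly exponential in $w$. We do not close this gap.

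\subsection{Maximal cliques of locally chordal graphs}
Our starting point was the work of Abrishami and Knappe \cite{AK} on \defn{$r$-locally chordal} graphs, those whose balls of radius $r/2$ are chordal. By a theorem of theirs with Kobler \cite{AKK}, these are the $r$-chordal graphs that are \defn{wheel-free}, that is, in which no neighborhood contains a hole. They show that every such graph consists of cliques arranged along a graph of large girth. They conjecture \cite[Conjecture~9.1]{AK} that for every $\varepsilon>0$ there is an $r$ for which these graphs have $O(n^{1+\varepsilon})$ maximal cliques.

Once wheels are allowed, no such one-dimensional description is left, since by Theorem~\ref{main:cover} every overlap pattern occurs at polynomial cost. The conjecture nevertheless holds for the larger class.

\begin{mainresult}\label{main:cliques}
Let $G$ be a graph on $n$ vertices.
\begin{enumerate}
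\item\label{cliques:i} If $G$ is $r$-chordal and $r\geq5$, then $\mc(G)\leq n^{1+1/\lfloor (r-1)/4\rfloor}+n$.
\item\label{cliques:ii} If $G$ is $r$-locally chordal and $r\geq3$, then $\mc(G)\leq n^{1+1/\lfloor r/2\rfloor}$.
\end{enumerate}
\end{mainresult}

Graphs of girth greater than $r$ can have $n^{1+\Omega(1/r)}$ edges, so both exponents have the right order. The one in \ref{cliques:ii} is the exponent of the Moore bound.

\subsection{Further results: Independent sets \texorpdfstring{\&}{and} guarded logic}
Theorem~\ref{main:moore} gives an approximation algorithm for \textsc{Maximum Independent Set} with ratio $1+\alpha(G)^{O(1/r)}$, and an approximate Helly--Erd\H{o}s--P\'osa property. This addresses Questions 9.2 and 9.3 of \cite{AK}. Theorem~\ref{main:cover} shows that every finite relational structure of bounded arity is guarded bisimilar to one of polynomial size with no short holes and no unguarded cliques. Both are proved in Section~\ref{sec:applications}.

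\subsection{Notation \texorpdfstring{\&}{and} conventions}
From here on, all graphs are finite and simple. We write $N(v)$ and $N[v]$ for the open and closed neighborhood of $v$, and $N^i[v]$ for the set of vertices at distance at most $i$ from $v$. Two vertex sets are \defn{anticomplete} if they are disjoint and no edge joins them. We set $[w]\coloneqq\{1,\dots,w\}$ and $J-a\coloneqq J\smallsetminus\{a\}$. All vector spaces are finite-dimensional over $\F_p$, for a prime $p$ that is chosen in Section~\ref{subsec:proofmain}.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Branched covers \texorpdfstring{\&}{and} commuting graphs}

This section introduces the graphs inside which we will find our covers. Each of them comes from a Lie algebra, and surjections of Lie algebras give branched covers.

\subsection{Branched covers}\label{subsec:covers}
Let $\pi\colon G\to Z$ be a branched cover, and let $\hat Z$ be the hypergraph of those cliques of $G$ which $\pi$ maps onto hyperedges. By \ref{C1} and \ref{C2}, every clique of $G$ lies in a hyperedge of $\hat Z$. In the language of \cite{Otto,BGO}, the hypergraph $\hat Z$ is \emph{conformal} and $G$ is its \emph{Gaifman graph}. Given hyperedges $\hat s$ of $\hat Z$ and $t$ of $Z$, applying \ref{C2} to $\hat s\cap\pi^{-1}(t)$ yields a hyperedge $\hat t$ over $t$ with $\pi(\hat s\cap\hat t)=\pi(\hat s)\cap t$. So $\hat Z$ is a cover of $Z$ in the sense of those papers.

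By a branched cover of a \emph{graph} we mean one of the hypergraph of its nonempty cliques. The next lemma follows directly from \ref{C1} and \ref{C2}.

\begin{lemma}\label{lem:compose}
Let $\pi\colon X'\to X$ be a branched cover of a graph $X$, and let $G_0$ be an induced subgraph of $X$ that is a branched cover of a hypergraph $Z$. Then the subgraph of $X'$ induced by $\pi^{-1}(V(G_0))$, with the composite map, is a branched cover of $Z$.\qed
\end{lemma}

In Theorem~\ref{main:cover}, we cannot ask for the cover to be $r$-locally chordal.

\begin{example}
Let $Z$ consist of the four triples of a four-element set. In a branched cover of $Z$, every neighborhood is triangle-free by \ref{C1}, and it is nonempty with minimum degree at least two by \ref{C2}. Hence it contains a hole.
\end{example}

\subsection{Background: Graded Lie algebras}\label{subsec:lie}
We call a Lie algebra $L$ \defn{$w$-graded} if it is graded by $\N^w$, it is generated by the components $U_1,\dots,U_w$ whose degrees are the $w$ unit vectors, and its height is less than $p$. Here the \defn{height} of an $\N^w$-graded space is the largest total degree of a nonzero component. Some of the $U_a$ may be zero.

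Such an $L$ is nilpotent of class less than $p$, so the Baker--Campbell--Hausdorff formula turns the set $L$ into a group; see \cite[Chapters 9 and 10]{Khukhro}. We denote its product by $gg'$. We use the following standard facts, in which $\exp A\coloneqq\sum_{i<p}A^i/i!$.
\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} Subalgebras are subgroups, and Lie algebra homomorphisms are group homomorphisms.
\item\label{L2} If $\varphi$ is a graded representation of $L$ on an $\N^w$-graded space of height less than $p$, then $g\mapsto\exp\varphi(g)$ is a representation of the group $L$.
\item\label{L3} Let $(x,y)\mapsto xy$ be a graded bilinear map between $\N^w$-graded spaces of height less than $p$. If $A,A',A''$ are operators that raise the total degree and satisfy $A(xy)=(A'x)y+x(A''y)$, then $(\exp A)(xy)=((\exp A')x)((\exp A'')y)$.
\end{enumerate}
Fact \ref{L2} holds because every product of $p$ operators $\varphi(g)$ vanishes. Fact \ref{L3} is the Leibniz formula, in which all terms of order at least $p$ vanish.

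\subsection{Commuting graphs}
Let $L$ be $w$-graded. We extend it to a graded Lie algebra
\[
\tilde L\coloneqq L\oplus\F_ph_1\oplus\dots\oplus\F_ph_w,\qquad [h_a,h_b]\coloneqq0,\qquad [h_a,x]\coloneqq\deg_a(x)\,x\quad\text{for homogeneous }x\in L,
\]
where $\deg_a$ is the $a$-th coordinate of the degree and the $h_a$ have degree $0$. By \ref{L2} and \ref{L3}, the group $L$ acts on $\tilde L$ by automorphisms via $g\cdot y\coloneqq\exp(\ad g)y$.

The \defn{commuting graph} $X(L)$ has as its vertices the elements $g\cdot h_a$ with $g\in L$ and $a\in[w]$. Distinct vertices $y,y'$ are adjacent if $[y,y']=0$. As $g\cdot h_a\in h_a+L$, this vertex determines $a$, which we call its \defn{color}. Note that $X(L)$ has at most $wp^{\dim L}$ vertices.

Let $L^a$ be the sum of the components of $L$ with $\deg_a=0$. This is the subalgebra generated by the $U_b$ with $b\neq a$. Since the height is less than $p$, it is also the centralizer of $h_a$ in $L$. The \defn{retraction} $\rho_a\colon\tilde L\to\tilde L$ is the linear map that fixes the components with $\deg_a=0$ and kills the others. It is an endomorphism, so $\rho_a(g\cdot y)=\rho_a(g)\cdot\rho_a(y)$.

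\begin{lemma}\label{lem:commuting}
Let $L$ be a $w$-graded Lie algebra.
\begin{enumerate}
\item\label{comm:stab} The stabilizer of $h_a$ in the group $L$ is $L^a$.
\item\label{comm:clique} Every clique of $X(L)$ is of the form $\{g\cdot h_a\mid a\in A\}$ with $g\in L$ and $A\subseteq[w]$.
\item\label{comm:inj} If $y$ is a vertex of color $a$, then $\rho_a$ is injective on the centralizer of $y$ in $\tilde L$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{comm:stab} We have $g\cdot h_a-h_a=\big(\sum_{0<i<p}(\ad g)^{i-1}/i!\big)[g,h_a]$. The operator in parentheses is invertible, since $\ad g$ is nilpotent.

\ref{comm:clique} We apply induction on the size of the clique. After a translation, we may assume that it consists of $\{h_a\mid a\in A\}$ and one further vertex $y=g\cdot h_b$. Let $\rho$ be the composition of the $\rho_a$ with $a\in A$. Since $y$ commutes with these $h_a$, we have $y=\rho(y)=\rho(g)\cdot h_b$. By \ref{comm:stab}, the element $\rho(g)$ fixes $h_a$ for every $a\in A$, so the clique has the required form.

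\ref{comm:inj} Let $y=g\cdot h_a$. Every element of its centralizer is $g\cdot z$ for some $z$ that commutes with $h_a$. Then $\rho_a(g\cdot z)=\rho_a(g)\cdot z$, which vanishes only if $z=0$.
\end{proof}

\begin{lemma}\label{lem:surjection}
A surjective graded homomorphism $L\to\fz$ of $w$-graded Lie algebras induces a branched cover $X(L)\to X(\fz)$.
\end{lemma}

\begin{proof}
Write $g\mapsto\bar g$ for the homomorphism, and extend it to $\tilde L$ by fixing the $h_a$. It then maps $g\cdot h_a$ to $\bar g\cdot h_a$, and \ref{C1} follows from Lemma~\ref{lem:commuting}~\ref{comm:clique}.

For \ref{C2}, let $K=\{g\cdot h_a\mid a\in A\}$, and let $\{z\cdot h_b\mid b\in B\}$ be a clique of $X(\fz)$ that contains the image of $K$. By Lemma~\ref{lem:commuting}~\ref{comm:stab}, the element $\bar g^{-1}z$ lies in $\fz^a$ for every $a\in A$. As the surjection is graded, this element has a preimage $g'$ that lies in $L^a$ for every $a\in A$. Now $\{gg'\cdot h_b\mid b\in B\}$ is the required clique.
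\end{proof}

\section{Overview: Constructing small covers}

\subsection{Proof of Theorem~\ref{main:cover}}\label{subsec:proofmain}
We construct the cover in two steps. The first places a branched cover of $Z$ inside the commuting graph of a Lie algebra whose dimension does not depend on $Z$. It does nothing about holes.

\begin{mainresult}\label{main:embed}
Let $w\geq1$ and let $p$ be an odd prime. There is a $w$-graded Lie algebra $\fz$ of height at most $2$ and dimension $w(w+1)4^w+\binom w2$ such that every hypergraph of width at most $w$ with fewer than $p$ vertices has a branched cover that is an induced subgraph of $X(\fz)$.
\end{mainresult}

The second step removes the short holes. It does not involve $Z$, and its cost in dimension does not depend on $p$.

\begin{mainresult}\label{main:unfold}
Let $r\geq4$ and $p>2r^w$. Let $\fz$ be a $w$-graded Lie algebra of height at most $2$, and let $m\geq\max\{3,w(w+\dim\fz)\}$. Then there is a $w$-graded Lie algebra $L$ with a surjective graded homomorphism $L\to\fz$ such that $X(L)$ is $r$-chordal and $w+\dim L\leq m^{(r+2)^w}$.
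\end{mainresult}

These two theorems are proved in Sections~\ref{sec:embed} and~\ref{sec:unfold}.

\begin{proof}[Proof of Theorem~\ref{main:cover}]
By Bertrand's postulate, there is a prime $p$ with $\max\{n,2r^w\}<p\leq4nr^w$. Let $\fz$ and the branched cover $G_0\subseteq X(\fz)$ be given by Theorem~\ref{main:embed}. We have $w(w+\dim\fz)\leq4w^34^w\leq2^{5w}$. Let $L$ be given by Theorem~\ref{main:unfold} with $m=2^{5w}$. By Lemmas~\ref{lem:surjection} and~\ref{lem:compose}, the preimage $G$ of $G_0$ in $X(L)$ is a branched cover of the given hypergraph. It is $r$-chordal because it is an induced subgraph of $X(L)$. Since $p\leq n^{3+w\log_2r}$,
\[
|V(G)|\leq p^{\,w+\dim L}\leq n^{(3+w\log_2r)\,2^{5w(r+2)^w}}\leq n^c.
\]
Constructions~\ref{con:stamps} and~\ref{con:unfold} below describe $G_0$ and $L$ explicitly. For fixed $w$ and $r$, we obtain $L$ by linear algebra over $\F_p$ in bounded dimension. We then list the polynomially many vertices of $X(L)$ and keep those whose image lies in $G_0$.
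\end{proof}

\subsection{Comparison to earlier constructions}
Conformal covers were first constructed by Hodkinson and Otto \cite{HO}. In our first step, every vertex records the hyperedge in which it was created, as in the Rosati covers of \cite{BGO}. We compare the ages of vertices with a variant of the bounded time-stamps of Israeli and Li \cite{IL}. This makes adjacency a bilinear condition in a bounded number of variables, which is what leads to polynomial size.

The clique complexes of $r$-chordal graphs are the $(r+1)$-large complexes of Januszkiewicz and \'Swi\k{a}tkowski \cite{JS06}. Finite high-dimensional examples were built in \cite{JS03,JS06,Osajda} by passing repeatedly to subgroups of finite index. We take from \cite{JS03} the use of retractions onto the subgroups generated by subsets of the generators, which is also central in \cite{ABO}. Like Otto \cite{Otto,Otto2}, we proceed by induction over these subsets and keep the smaller subgroups unchanged. Our induction step is different: it adds only boundedly many tensor coordinates, modeled on Chen's iterated integrals \cite{Chen}. For $w=2$, the resulting graphs resemble the graphs of large girth of Lazebnik and Ustimenko \cite{LU}.

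\section{Branched covers inside commuting graphs}\label{sec:embed}

Here we prove Theorem~\ref{main:embed}. In the infinite cover from the introduction, the youngest vertex of every clique was glued on inside a hyperedge that contains the whole clique. We imitate this with finitely many ages.

\subsection{Background: Bounded time-stamps}
A \defn{stamp} of length $j$ is an element of $\Z_4^{\,j}$. We write $\tau\prec\tau'$ if $\tau\neq\tau'$ and $\tau'_i=\tau_i+1$ at the first coordinate $i$ in which they differ. This relation is asymmetric, but not transitive. A \defn{chain} is a set of stamps in which every two are related by $\prec$ in one order or the other.

\begin{lemma}[cf.\ \cite{IL}]\label{lem:stamps}
Let $C$ be a chain of stamps of length $j$.
\begin{enumerate}
\item\label{stamps:max} If $C\neq\emptyset$, then some $\tau'\in C$ satisfies $\tau\prec\tau'$ for all other $\tau\in C$.
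\item\label{stamps:new} If $|C|\leq j$, then some stamp $\tau'$ satisfies $\tau\prec\tau'$ for all $\tau\in C$.
\end{enumerate}
\end{lemma}

\begin{proof}
We apply induction on $j$. Both statements are trivial if $j=0$ or $C=\emptyset$. No two first coordinates in $C$ differ by $2$. So, for some $i\in\Z_4$, they all lie in $\{i-1,i\}$, and the set $C'$ of stamps in $C$ that start with $i$ is nonempty. Deleting the first coordinate turns $C'$ into a chain of stamps of length $j-1$, and \ref{stamps:max} follows by induction.

For \ref{stamps:new}, if $C'=C$, then any stamp that starts with $i+1$ will do. Otherwise $|C'|\leq j-1$. We then take $i$ followed by the stamp that the induction hypothesis provides for the shortened $C'$.
\end{proof}

\subsection{A cover via time-stamps}
Let $Z$ be a hypergraph of width at most $w$ with fewer than $p$ vertices. We identify $V(Z)$ with a subset of $\F_p\smallsetminus\{0\}$. A \defn{listing} of a hyperedge $s$ is a vector $e\in\F_p^w$ in which every element of $s$ occurs exactly once and all other entries are $0$.

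\begin{construction}\label{con:stamps}
The vertices of the graph $G_0$ are the triples $(a,e,\tau)$ in which $a\in[w]$ is a color, $e$ is a listing of a hyperedge with $e_a\neq0$, and $\tau$ is a stamp of length $w$. We join $(a,e,\tau)$ to $(b,f,\tau')$ whenever
\[
a\neq b,\qquad\tau\prec\tau'\qquad\text{and}\qquad e_a=f_a.
\]
Finally, we set $\pi(a,e,\tau)\coloneqq e_a$.
\end{construction}

\begin{lemma}\label{lem:G0}
The graph $G_0$ is a branched cover of $Z$.
\end{lemma}

\begin{proof}
Let $K$ be a clique of $G_0$. Its vertices have distinct colors, and their stamps are distinct and form a chain. If $K\neq\emptyset$, let $(b,f,\tau')\in K$ carry the stamp given by Lemma~\ref{lem:stamps}~\ref{stamps:max}. Then $\pi$ maps the vertex of $K$ of color $a$ to $f_a$. Since $f$ is a listing of a hyperedge, \ref{C1} holds.

For \ref{C2}, let $s$ be a hyperedge with $\pi(K)\subsetneq s$. Choose a listing $f$ of $s$ such that $f_a=e_a$ for every $(a,e,\tau)\in K$, and a position $b$ with $f_b\in s\smallsetminus\pi(K)$. By Lemma~\ref{lem:stamps}~\ref{stamps:new}, there is a stamp $\tau'$ with $\tau\prec\tau'$ for all stamps $\tau$ in $K$. Then $(b,f,\tau')$ is adjacent to all of $K$. We add it to $K$ and repeat until $\pi(K)=s$.
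\end{proof}

We remark that $G_0$ has at most $w\cdot w!\cdot4^w$ vertices per hyperedge of $Z$. So, for bounded width, conformal covers of linear size exist. The bound in \cite{BGO} is a polynomial of degree $w^{O(w)}$.

\subsection{Proof of Theorem~\ref{main:embed}}

\begin{proof}[Proof of Theorem~\ref{main:embed}]
Let $U$ be the direct sum of one copy of $\F_p^{w+1}$ for each stamp of length $w$. For $x=(x_0,\dots,x_w)$, we write $x^\tau$ for its copy in the summand of $\tau$. For $a<b$, define a bilinear form on $U$ by
\[
\beta_{ab}(x^\tau,y^{\tau'})\coloneqq
\begin{cases}
x_0y_a-x_ay_0&\text{if }\tau\prec\tau',\\
x_0y_b-x_by_0&\text{if }\tau'\prec\tau,\\
x_0y_0&\text{otherwise.}
\end{cases}
\]
Then $(a,e,\tau)$ and $(b,f,\tau')$ are adjacent in $G_0$ if and only if $\beta_{ab}\big((1,e)^\tau,(1,f)^{\tau'}\big)=0$.

Let $\fz$ be the direct sum of copies $U_1,\dots,U_w$ of $U$ and of lines $\F_pz_{ab}$ for $a<b$. We set $[x,y]=-[y,x]\coloneqq\beta_{ab}(x,y)z_{ab}$ for $x\in U_a$ and $y\in U_b$ with $a<b$. Each $U_a$ is abelian and the $z_{ab}$ are central. As no $\beta_{ab}$ is zero, $\fz$ is $w$-graded, and it has the stated height and dimension.

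For $x\in U_a$, the element $x\cdot h_a=h_a-x$ is a vertex of $X(\fz)$. If also $y\in U_b$, then
\[
[h_a-x,h_b-y]=\begin{cases}\beta_{ab}(x,y)z_{ab}&\text{if }a<b,\\ x-y&\text{if }a=b.\end{cases}
\]
So $(a,e,\tau)\mapsto h_a-(1,e)^\tau$, with $(1,e)^\tau$ taken in $U_a$, embeds $G_0$ in $X(\fz)$ as an induced subgraph. Lemma~\ref{lem:G0} completes the proof.
\end{proof}

\section{Commuting graphs without short holes}\label{sec:unfold}

Here we prove Theorem~\ref{main:unfold}. We fix $r$, $p$, $\fz$ and $m$ as in its statement, and denote the generating components of $\fz$ by $U_1,\dots,U_w$.

If $y_1\dots y_\ell$ is a hole in a commuting graph, then all the brackets $[y_{i-1},y_{i+1}]$ are nonzero, and hence so is their tensor product. We build $L$ so that, up to two end factors, this tensor product is a coordinate of the group element obtained by going once around the hole. That element is trivial, so the hole cannot exist. The difficulty is that new coordinates could enlarge the neighborhoods and so create brackets that they do not detect. Lemma~\ref{lem:inclusion} shows that this does not happen.

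\subsection{The construction}
We define a $w$-graded Lie algebra $L_J$ for every $J\subseteq[w]$, by induction on $|J|$. It will be generated by copies of the $U_b$ with $b\in J$, have height at most $2r^{|J|}$, and satisfy the following.
\begin{enumerate}[label=(R)]
\item\label{R} For every $a\in J$, there is an isomorphism $L_{J-a}\to(L_J)^a$ that is the identity on each $U_b$ with $b\in J-a$.
\end{enumerate}
Once \ref{R} is established for $J$, we regard $\tilde L_{J-a}$ as a subalgebra of $\tilde L_J$. It is then the image of $\rho_a$. We start with $L_\emptyset\coloneqq0$.

\begin{construction}\label{con:unfold}
Let $J\neq\emptyset$, and assume that the algebras for the proper subsets of $J$ are defined. A \defn{type} is a sequence $(a_1,\dots,a_\ell)$ in $J$ with $2\leq\ell\leq r$. Let $B_J$ be the direct sum, over all types, of the spaces
\[
B_J(a_1,\dots,a_\ell)\coloneqq\tilde L_{J-a_1}\otimes\dots\otimes\tilde L_{J-a_\ell}.
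\]
The product of tensors of types $(a_1,\dots,a_\ell)$ and $(b_1,\dots,b_k)$ is zero unless $a_\ell=b_1$ and $\ell+k-1\leq r$. In that case, it is the tensor
\[
(x_1\otimes\dots\otimes x_\ell)(y_1\otimes\dots\otimes y_k)\coloneqq x_1\otimes\dots\otimes x_{\ell-1}\otimes[x_\ell,y_1]\otimes y_2\otimes\dots\otimes y_k
\]
of type $(a_1,\dots,a_\ell,b_2,\dots,b_k)$. This product is associative, because the first and the last position of a type are distinct.

The Lie algebra $D_J\coloneqq\bigoplus_{a\in J}L_{J-a}$ acts on $\tilde L_{J-a}$ by the adjoint action of its $a$-th summand. By the Leibniz rule it acts on $B_J$, and it does so by derivations of the product. Hence $B_J\oplus D_J$ is a Lie algebra with the bracket
\[
[(\xi,d),(\xi',d')]\coloneqq(\xi\xi'-\xi'\xi+d\xi'-d'\xi,\ [d,d']).
\]
For $b\in J$ and $x\in U_b$, let $d_J(x)\in D_J$ have the entry $x$ in every summand $a\neq b$ and the entry $0$ in the summand $b$. Let
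\[
\xi_J(x)\coloneqq\sum_{a\in J-b}x\otimes h_a,\qquad\text{where the term for $a$ has type }(a,b).
\]
We define $L_J$ as the subalgebra of the direct sum $\fz\oplus(B_J\oplus D_J)$ generated by all the elements $(x,\xi_J(x),d_J(x))$. We identify this element with $x$.
\end{construction}

All the spaces above are graded by $\N^w$, and $(x,\xi_J(x),d_J(x))$ has the same degree as $x$. Their heights, and thus that of $L_J$, are at most $r\cdot2r^{|J|-1}<p$. So $L_J$ is $w$-graded.

We denote the three coordinates of an arbitrary $g\in L_J$ by $\zeta(g)$, $\xi_J(g)$ and $d_J(g)$. The $a$-th entry of $d_J$ is a homomorphism $L_J\to L_{J-a}$ that kills $U_a$ and is the identity on the other $U_b$. Once \ref{R} is known, this homomorphism is $\rho_a$, since the two agree on the generators.

\subsection{Interplay: New coordinates \texorpdfstring{\&}{and} old subalgebras}\label{subsec:interplay}
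We now verify \ref{R}. Fix $a\in J$ and set $I\coloneqq J-a$. For $b\in I$, we have $\tilde L_{I-b}\subseteq\tilde L_{J-b}$ by the induction hypothesis. Thus $B_I$ is a subalgebra of $B_J$. Define
\[
N\coloneqq\bigoplus_{b\in I}\tilde L_I\otimes h_a\subseteq\bigoplus_{b\in I}B_J(a,b)\qquad\text{and}\qquad\theta\coloneqq\sum_{b\in I}h_b\otimes h_a\in N,
\]
where the term of $\theta$ for $b$ has type $(a,b)$. Then
\begin{equation}\label{eq:zero}
NN=B_IN=NB_I=0.
\end{equation}
Indeed, the types in $N$ start with $a$, while no type in $N$ or $B_I$ ends with $a$. This gives the first two equations. The third holds because $h_a$ commutes with every $\tilde L_{I-b}$.

For $g\in L_I$, let $d(g)\in D_J$ be obtained from $d_I(g)$ by adding the entry $g$ in the summand $a$. Then $d$ is a homomorphism, and $d(g)$ acts on $B_I$ as $d_I(g)$ does. Again because $h_a$ commutes with every $\tilde L_{I-b}$, it acts on $N$ by
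\begin{equation}\label{eq:dN}
d(g)(y\otimes h_a)=[g,y]\otimes h_a.
\end{equation}

\begin{lemma}\label{lem:inclusion}
The map $\iota(g)\coloneqq\big(\zeta(g),\ \xi_I(g)-d(g)\theta,\ d(g)\big)$ is an isomorphism $L_I\to(L_J)^a$ that is the identity on each $U_b$ with $b\in I$. In particular, \ref{R} holds for $J$.
\end{lemma}

\begin{proof}
Let $g,g'\in L_I$. By \eqref{eq:zero} and \eqref{eq:dN}, the middle coordinate of $[\iota(g),\iota(g')]$ is
\[
\xi_I(g)\xi_I(g')-\xi_I(g')\xi_I(g)+d(g)\xi_I(g')-d(g')\xi_I(g)-\big(d(g)d(g')-d(g')d(g)\big)\theta.
\]
The first four terms add up to $\xi_I([g,g'])$, and the last is $-d([g,g'])\theta$. As $\zeta$ and $d$ are homomorphisms, so is $\iota$.

Let $x\in U_b$ with $b\in I$. Then $d(x)=d_J(x)$. We have $[x,h_b]=-x$, and $x$ commutes with all other $h_{b'}$. So, by \eqref{eq:dN}, the element $-d(x)\theta$ is the tensor $x\otimes h_a$ of type $(a,b)$. This is the one term by which $\xi_J(x)$ differs from $\xi_I(x)$. Hence $\iota(x)$ is the generator $x$ of $L_J$, and the image of $\iota$ is $(L_J)^a$. Finally, $\iota$ is injective because $d$ is.
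\end{proof}

This completes the induction. From now on, we write $L\coloneqq L_{[w]}$ and $B\coloneqq B_{[w]}$, and we drop the index $[w]$ from $\xi$ and $d$. By Lemma~\ref{lem:inclusion}, this agrees with the earlier meaning of $d$ on each $L^a$.

\subsection{Signatures}
Let $B^+\coloneqq\F_p1\oplus B$ be the algebra $B$ with a unit of degree $0$ adjoined. The derivations $d(g)$ extend to it by $d(g)1\coloneqq0$. Then both $d$ and
\[
\varphi(g)\eta\coloneqq\xi(g)\eta+d(g)\eta
\]
are graded representations of $L$ on $B^+$. By \ref{L2}, the maps $\Delta(g)\coloneqq\exp d(g)$ and $\Phi(g)\coloneqq\exp\varphi(g)$ are group representations. By \ref{L3}, each $\Delta(g)$ is an automorphism of the algebra $B^+$. It preserves types, and it acts on a tensor factor $\tilde L_{[w]-a}$ by $y\mapsto\rho_a(g)\cdot y$.

The \defn{signature} of $g\in L$ is $S(g)\coloneqq\Phi(g)1\in1+B$.

\begin{lemma}\label{lem:signature}
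Signatures have the following properties.
\begin{enumerate}
\item\label{sig:product} $S(gg')=S(g)\,\big(\Delta(g)S(g')\big)$ for all $g,g'\in L$.
\item\label{sig:local} Let $g\in L^a$. For $b\neq a$, the component of $S(g)$ of type $(a,b)$ is $(h_b-g\cdot h_b)\otimes h_a$. For every other type in which $a$ occurs, the component of $S(g)$ is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{sig:product} We have $\varphi(g)(\eta\eta')=(\varphi(g)\eta)\eta'+\eta(d(g)\eta')$. So \ref{L3}, applied with $\eta=1$, gives $\Phi(g)\eta'=S(g)(\Delta(g)\eta')$. Now take $\eta'=S(g')$.

\ref{sig:local} We use the notation of Section~\ref{subsec:interplay} with $J=[w]$. By Lemma~\ref{lem:inclusion}, $\varphi(g)1=\xi(g)=\xi_I(g)-d(g)\theta$. By \eqref{eq:zero}, the operator $\varphi(g)$ maps $B_I$ into itself and agrees with $d(g)$ on $N$. Hence $\varphi(g)^i1\in B_I-d(g)^i\theta$ for all $i\geq1$, and therefore
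\[
S(g)\in1+B_I+\big(\theta-\Delta(g)\theta\big).
\]
No type in $B_I$ contains $a$, and \eqref{eq:dN} gives $\theta-\Delta(g)\theta=\sum_{b\neq a}(h_b-g\cdot h_b)\otimes h_a$.
\end{proof}

\subsection{Proof of Theorem~\ref{main:unfold}}

\begin{proof}[Proof of Theorem~\ref{main:unfold}]
The map $\zeta\colon L\to\fz$ is a graded homomorphism, and it is surjective because the $U_a$ generate $\fz$.

\begin{claim}
We have $w+\dim L\leq m^{(r+2)^w}$.
\end{claim}

\begin{claimproof}
We show that $w\dim\tilde L_J\leq m^{(r+2)^{|J|}}$ for all $J$. This holds for $J=\emptyset$, as $w^2\leq m$. Let $J\neq\emptyset$, and let $M\geq m$ be the bound for sets of size $|J|-1$. Then $\dim D_J\leq M$ and $\dim B_J\leq M^2+\dots+M^r$. Thus $\dim\tilde L_J\leq w+\dim\fz+2M^r\leq M^{r+1}$. As $w\leq M$, we obtain $w\dim\tilde L_J\leq M^{r+2}$.
\end{claimproof}

Suppose for a contradiction that $y_1y_2\dots y_\ell$ is a hole in $X(L)$ with $4\leq\ell\leq r$. Let $a_i$ be the color of $y_i$, with indices modulo $\ell$. By Lemma~\ref{lem:commuting}~\ref{comm:clique}, we have $a_i\neq a_{i+1}$, and there are $t_i\in L$ with
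\[
t_i\cdot h_{a_i}=y_i\qquad\text{and}\qquad t_i\cdot h_{a_{i+1}}=y_{i+1}.
\]
After a translation, we may assume that $t_0=t_\ell$ is the neutral element. The element $g_i\coloneqq t_{i-1}^{-1}t_i$ fixes $h_{a_i}$, so $g_i\in L^{a_i}$. Since $g_1\cdots g_i=t_i$, Lemma~\ref{lem:signature}~\ref{sig:product} yields
\begin{equation}\label{eq:product}
1=S(t_\ell)=S_1S_2\cdots S_\ell,\qquad\text{where }S_i\coloneqq\Delta(t_{i-1})S(g_i).
\end{equation}
For $1\leq i<\ell$, let $T_i$ be the component of $S_i$ of type $(a_i,a_{i+1})$.

\begin{claim}\label{claim:single}
The component of $S_1\cdots S_\ell$ of type $(a_1,\dots,a_\ell)$ is $T_1\cdots T_{\ell-1}$.
\end{claim}

\begin{claimproof}
This component is a sum with one term for each sequence $1=j_0\leq j_1\leq\dots\leq j_\ell=\ell$. The factor that $S_i$ contributes to the term is $1$ if $j_{i-1}=j_i$. Otherwise it is the component of $S_i$ of type $(a_{j_{i-1}},a_{j_{i-1}+1},\dots,a_{j_i})$. Consider a nonzero term. Since $\Delta$ preserves types, Lemma~\ref{lem:signature}~\ref{sig:local} has two consequences for every $i\in[\ell]$.
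\begin{enumerate}[label=(\alph*)]
\item\label{behind} If $j_{i-1}<i$, then $j_i<i$. Otherwise $a_i$ would occur in the type at a position other than the first.
\item\label{ontime} If $j_{i-1}=i$, then $j_i\leq i+1$. Otherwise $a_i$ would occur in a type of length at least three.
\end{enumerate}
If $j_{i-1}<i$ for some $i$, then applying \ref{behind} repeatedly gives $j_\ell<\ell$, which is false. So $j_{i-1}\geq i$ for all $i\in[\ell]$. Starting from $j_0=1$, we now get from \ref{ontime} that $j_i=i+1$ for all $i<\ell$. The term for this sequence is $T_1\cdots T_{\ell-1}$.
\end{claimproof}

\begin{claim}\label{claim:nonzero}
We have $T_1\cdots T_{\ell-1}\neq0$.
\end{claim}

\begin{claimproof}
For $1\leq i<\ell$, set $y'_{i+1}\coloneqq t_{i-1}\cdot h_{a_{i+1}}$. This element commutes with $y_{i-1}$ and with $y_i$. By Lemma~\ref{lem:signature}~\ref{sig:local} and the description of $\Delta$,
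\[
T_i=\rho_{a_i}(y'_{i+1}-y_{i+1})\otimes\rho_{a_{i+1}}(y_i).
\]
As $[y_{i-1},y'_{i+1}]=0$, multiplying out gives
\[
T_1\cdots T_{\ell-1}=\pm\,\rho_{a_1}(y'_2-y_2)\otimes\rho_{a_2}\big([y_1,y_3]\big)\otimes\dots\otimes\rho_{a_{\ell-1}}\big([y_{\ell-2},y_\ell]\big)\otimes\rho_{a_\ell}(y_{\ell-1}).
\]
In the $i$-th factor, the argument of $\rho_{a_i}$ commutes with $y_i$. By Lemma~\ref{lem:commuting}~\ref{comm:inj}, it suffices to check that these arguments are nonzero. The brackets are nonzero because $y_{i-1}$ and $y_{i+1}$ are distinct and nonadjacent. We have $y'_2\neq y_2$ because $y'_2$ commutes with $y_\ell$, whereas $y_2$ does not, as $\ell\geq4$. Finally, $y_{\ell-1}\neq0$.
\end{claimproof}

Claims~\ref{claim:single} and~\ref{claim:nonzero} contradict \eqref{eq:product}. Therefore $X(L)$ is $r$-chordal.
\end{proof}

\section{A Moore bound for holes}\label{sec:moore}

Here we prove Theorems~\ref{main:moore}, \ref{main:lower} and \ref{main:cliques}. The section does not depend on the constructions above.

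\subsection{Exits}
Let $G$ be $r$-chordal with $r\geq4$, and let $v$ be a vertex. A \defn{trace} at $v$ is a nonempty set of the form $N(u)\cap N(v)$ with $u\notin N[v]$, and we call $u$ a \defn{witness} of it. Every trace is a clique, since $G$ has no hole of length four. The \defn{exits} of $v$ are the inclusion-maximal traces at $v$. They will play the part that the edges at $v$ play in the usual Moore bound.

\begin{lemma}\label{lem:exit}
Let $u$ be a witness of an exit $\sigma$ of $v$. If $x$ has distance at most $r-4$ from $u$ in $G-N[v]$, then $N(x)\cap N(v)\subseteq\sigma$. In particular:
\begin{enumerate}
\item\label{exit:walk} Every walk of length at most $r-3$ that starts at $u$ and avoids $\sigma$ also avoids $N[v]$.
\item\label{exit:far} Witnesses of distinct exits of $v$ have distance more than $r-4$ in $G-N[v]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $x$ is a counterexample closest to $u$, and let $P$ be a shortest $u$--$x$ path in $G-N[v]$. Pick $t\in(N(x)\cap N(v))\smallsetminus\sigma$. By the choice of $x$, the vertex $t$ has no other neighbor on $P$. Since $\sigma$ is a maximal trace, some $s\in\sigma$ is not adjacent to $x$. Let $P'$ be the subpath of $P$ from the last neighbor of $s$ to $x$. It has between $1$ and $r-4$ edges. If $s$ and $t$ are adjacent, then $sP'ts$ is a hole. Otherwise $vsP'tv$ is a hole. Both have length at most $r$, a contradiction.

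For \ref{exit:walk}, apply this to the vertex preceding the first vertex of the walk in $N[v]$. For \ref{exit:far}, note that no exit contains another.
\end{proof}

We call $v$ \defn{lean} if there is no vertex $u$ with $N[u]\subsetneq N[v]$.

\begin{lemma}\label{lem:growth}
Let $k\geq1$, $r\geq4k+1$ and $d\geq2$. If every lean vertex of a nonempty $r$-chordal graph $G$ has at least $d$ exits, then $\alpha(G)\geq d(d-1)^{k-1}$.
\end{lemma}

\begin{proof}
For a vertex $v$, a witness $u$ of an exit of $v$, and $0\leq j\leq k-1$, let $W_j(v,u)$ be the set of vertices at distance at most $2j$ from $u$ in $G-N[v]$. Since $4j+1\leq r-4$, Lemma~\ref{lem:exit}~\ref{exit:far} gives:
\begin{equation}\label{eq:anti}
\text{$W_j(v,u)$ and $W_j(v,u')$ are anticomplete if $u$ and $u'$ witness distinct exits of $v$.}
\end{equation}
We show by induction on $j$ that every $W_j(v,u)$ contains an independent set of size $(d-1)^j$. The lemma then follows from \eqref{eq:anti}, applied to a lean vertex with $j=k-1$.

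The case $j=0$ is trivial. Let $j\geq1$, and let $\sigma$ be the exit that $u$ witnesses. Choose a lean vertex $u^*$ with $N[u^*]\subseteq N[u]$. Note that $v\notin N[u^*]$. Choose witnesses $u_1,\dots,u_d$ of distinct exits $\sigma_1,\dots,\sigma_d$ of $u^*$, taking $u_i=v$ if $v$ is a witness of $\sigma_i$. By \eqref{eq:anti}, the sets $Y_i\coloneqq W_{j-1}(u^*,u_i)$ are pairwise anticomplete. So at least $d-1$ of them avoid the clique $\sigma\cup\{v\}$. By the induction hypothesis, it suffices to show that each of these lies in $W_j(v,u)$.

Let $Y_i$ avoid $\sigma\cup\{v\}$. Then $u_i\neq v$, so $v$ is not a witness of $\sigma_i$. As $\sigma_i$ is a maximal trace at $u^*$, it therefore contains a vertex $s\notin N(v)$. We have $s\in N(u^*)\subseteq N[u]$ and $s\notin\sigma$. Every vertex of $Y_i$ can be reached from $u$ by going to $s$, then to $u_i$, and then at most $2j-2$ steps inside $Y_i$. This walk has length at most $2j$ and avoids $\sigma$. By Lemma~\ref{lem:exit}~\ref{exit:walk} it avoids $N[v]$, and hence $Y_i\subseteq W_j(v,u)$.
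\end{proof}

\subsection{Proof of Theorems~\ref{main:moore} and~\ref{main:lower}}
Counting the maximal cliques that are lost when a vertex is deleted is also the standard way to prove Farber's quadratic bound for $4$-chordal graphs \cite{Farber}.

\begin{proof}[Proof of Theorem~\ref{main:moore}]
Let $v$ be a lean vertex with the fewest exits. Let $d$ be its number of exits, or $d\coloneqq1$ if it has none. Then $(d-1)^k<\alpha(G)$ by Lemma~\ref{lem:growth}.

\ref{moore:i} Let $Q$ be the set of vertices $x$ with $N[x]=N[v]$. Since $v$ is lean, every vertex of $N[v]\smallsetminus Q$ has a neighbor outside $N[v]$, and so it lies in an exit. Thus $N[v]$ is either the clique $Q$ or the union of the cliques $Q\cup\sigma$ over all exits $\sigma$.

\ref{moore:ii} This is clear if $v$ is isolated, so assume that it is not. Distinct maximal cliques $K$ of $G$ give distinct sets $K-v$. It remains to count those $K$ for which $K-v$ is not a maximal clique of $G-v$. Such a $K$ contains $v$, and some $u\notin N[v]$ is adjacent to all of $K-v$. Hence $K-v$ is contained in an exit $\sigma$. Since $\sigma\cup\{v\}$ is a clique, it equals $K$. So there are at most $d$ such cliques.
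\end{proof}

We now iterate Theorem~\ref{main:moore} over neighborhoods. A similar iteration is used in \cite{CKV} for complexes with top homology.

\begin{proof}[Proof of Theorem~\ref{main:lower}]
We show by induction on $w$ that every $r$-chordal branched cover $G$ of $Z(w,m)$ satisfies $\alpha(G)>(m-1)^{k^{w-1}}$. For $w=1$, the graph $G$ has no edges and at least $m$ vertices.

Let $w\geq2$, and let $v$ and $d$ be given by Theorem~\ref{main:moore}. Applying \ref{C1} and \ref{C2} to the cliques that contain $v$ shows that $G[N(v)]$ is a branched cover of $Z(w-1,m)$. As $N(v)$ is a union of $d$ cliques, the induction hypothesis gives $d-1\geq(m-1)^{k^{w-2}}$. Hence $\alpha(G)>(d-1)^k\geq(m-1)^{k^{w-1}}$.
\end{proof}

\subsection{Proof of Theorem~\ref{main:cliques}}
For the sharper bound in the locally chordal case, we need the following consequence of the structure theorem of Abrishami and Knappe.

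\begin{theorem}[\cite{AK}, Theorems 3 and 6.2]\label{thm:AK}
Let $G$ be $r$-locally chordal with $r\geq3$, let $v$ be a vertex, and let $i\geq0$ with $2i+2\leq r$. Then the maximal cliques of $G$ that meet $N^i[v]$ are the nodes of a tree in which, for every vertex $u\in N^{i+1}[v]$, the nodes containing $u$ form a subtree.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main:cliques}]
\ref{cliques:i} Delete the vertices one at a time, using Theorem~\ref{main:moore}~\ref{moore:ii}. Each deletion loses at most $n^{1/\lfloor(r-1)/4\rfloor}+1$ maximal cliques.

\ref{cliques:ii} We apply induction on $n$. Set $k\coloneqq\lfloor r/2\rfloor$ and pick a vertex $v$. Since $|N^k[v]|\leq n$, there is an $i\in\{0,\dots,k-1\}$ such that $Y\coloneqq N^i[v]$ satisfies $|N^{i+1}[v]|\leq n^{1/k}|Y|$. Root the tree from Theorem~\ref{thm:AK}. Choose any vertex in the root, and in every other node choose a vertex that is not in its parent. Each node is then the top of the subtree of its chosen vertex, so these vertices are distinct. Hence at most $n^{1/k}|Y|$ maximal cliques meet $Y$. The others are maximal cliques of $G-Y$, which is again $r$-chordal and wheel-free. By induction, there are at most $n^{1/k}(n-|Y|)$ of them.
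\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Computing independent sets}

\begin{corollary}\label{cor:mis}
Let $r\geq5$ and $k\coloneqq\lfloor(r-1)/4\rfloor$. Given an $r$-chordal graph $G$, one can compute in polynomial time an independent set $I$ and at most $(1+\alpha(G)^{1/k})|I|$ cliques that cover $V(G)$. In particular, $|I|\geq\alpha(G)/(1+\alpha(G)^{1/k})$.
\end{corollary}

\begin{proof}
Lean vertices and exits can be found in polynomial time. While the graph is nonempty, add a lean vertex $v$ with the fewest exits to $I$, cover $N[v]$ by cliques as in the proof of Theorem~\ref{main:moore}, and delete $N[v]$.
\end{proof}

The algorithm does not need to know $r$.

Question~9.3 of \cite{AK} concerns an $r$-acyclic representation of a graph by regions. It asks whether every family of these regions with at most $j$ pairwise disjoint members can be hit by $j$ nodes. Such representations have the Helly property \cite[Section~3.2]{AK}. The question is therefore whether every induced subgraph with independence number $j$ is covered by $j$ cliques. A cycle of length $2j+1>r$ shows that the answer is no. By Corollary~\ref{cor:mis}, however, $j+j^{1+1/k}$ nodes always suffice.

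\subsection{Guarded logic}
Let $\mathfrak A$ be a relational structure. A nonempty set of its elements is \defn{guarded} if it is a singleton or all its elements occur together in some tuple of some relation. The \defn{Gaifman graph} joins two elements if they form a guarded set. We refer to \cite{BGO} for guarded bisimulations and the guarded fragment.

\begin{corollary}\label{cor:guarded}
Let $\mathfrak A$ be a relational structure with $n\geq2$ elements and arities at most $w$. Let $r\geq4$, and let $c$ be as in Theorem~\ref{main:cover}. Then $\mathfrak A$ is guarded bisimilar to a structure with at most $n^c$ elements whose Gaifman graph is $r$-chordal and has all its nonempty cliques guarded.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{main:cover} to the hypergraph of guarded sets of $\mathfrak A$, obtaining a cover $G$ with map $\pi$. We put a tuple of vertices of $G$ into a relation if its entries form a clique and its image lies in that relation of $\mathfrak A$. By \ref{C1} and \ref{C2}, the guarded sets of the resulting structure are precisely the nonempty cliques of $G$, and the restriction of $\pi$ to each of them is a partial isomorphism. These restrictions have the forth property because they come from a single map. They have the back property by \ref{C2}.
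\end{proof}

Guarded bisimilar structures satisfy the same guarded sentences. For a bounded number of variables, every satisfiable guarded sentence has a model of size exponential in its length \cite{BGO}. By Corollary~\ref{cor:guarded}, for bounded arity and fixed $r$, this remains true if the model is required to have no short holes and no unguarded cliques.

\section{Future work}

\subsection{The exponent}
Theorems~\ref{main:cover} and~\ref{main:lower} are one exponential apart in their dependence on $w$. The loss occurs in Construction~\ref{con:unfold}, which raises the dimension to a power in each of its $w$ rounds. The lower bound only forces it to be multiplied.

\begin{question}
Does every hypergraph of width $w$ on $n$ vertices have an $r$-chordal branched cover with $n^{r^{O(w)}}$ vertices?
\end{question}

\subsection{Wheels \texorpdfstring{\&}{and} the number of maximal cliques}
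The two exponents in Theorem~\ref{main:cliques} are about $1+4/r$ and $1+2/r$. The factor of two arises because a witness is two steps away from its vertex.

\begin{question}
Does every $r$-chordal graph on $n$ vertices have $O(n^{1+1/\lfloor r/2\rfloor})$ maximal cliques?
\end{question}

\subsection{Canonical covers}
The local covers of Diestel, Jacobs, Knappe and Kurkofka \cite{DJKK} respect the symmetries of the graph they cover, and the constructions of \cite{Otto2} do the same for hypergraphs. Ours do not, because we identify the vertices with field elements in an arbitrary way.

\begin{question}
Can a cover of polynomial size be chosen so that every automorphism of the hypergraph lifts to it?
\end{question}

\end{document}
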